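\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{definition}{Definition}

\title{Perfect Packings in Quasirandom Hypergraphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $F$ be a linear $k$-uniform hypergraph. Lenz and Mubayi proved that a large quasirandom
  $k$-uniform hypergraph with constant density and minimum degree $\Omega(n^{k-1})$ has a perfect
  $F$-packing whenever $v(F)$ divides its number of vertices $n$. We give a short, self-contained
  proof. Each uncovered vertex of a packing receives a weight, and a single exchange shows that a
  packing of least total weight is perfect. The proof needs no absorbing lemma, almost perfect
  packing, concentration inequality, or regularity lemma. The same argument also gives their theorem
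  on perfect matchings in sparse hypergraphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We identify a $k$-uniform hypergraph, or \emph{$k$-graph}, $H$ with its set of edges, and write
$V(H)$ for its vertex set and $v(H)$ for $|V(H)|$. The number of edges containing a vertex $v$ is
$d_H(v)$, and the least of these numbers is $\delta(H)$. A $k$-graph $F$ is \emph{linear} if
distinct edges never have two vertices in common. A \emph{perfect $F$-packing} of $H$ is a family of
vertex-disjoint copies of $F$, not necessarily induced, covering $V(H)$. For sets
$X_1,\dots,X_k \subseteq V(H)$, which may overlap, put
\[
  e_H(X_1,\dots,X_k) = \big|\{(x_1,\dots,x_k) \in X_1 \times \dots \times X_k :
  \{x_1,\dots,x_k\} \in H\}\big|.
\]

\begin{definition}
  An $n$-vertex $k$-graph $H$ is \emph{$(p,\mu)$-dense} if every choice of
  $X_1,\dots,X_k \subseteq V(H)$ satisfies
  \[
    e_H(X_1,\dots,X_k) \geq p|X_1|\cdots|X_k| - \mu n^k.
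  \]
  If also $\delta(H) \geq \alpha\binom{n}{k-1}$, then $H$ is called an
  \emph{$(n,p,\mu,\alpha)$ $k$-graph}.
\end{definition}

For $k=2$, perfect packings in such graphs can be obtained from the Blow-up Lemma of
Koml\'os-S\'ark\"ozy-Szemer\'edi~\cite{KSS}. Lenz and Mubayi~\cite[Theorem 3]{LM} extended this to
every $k$, and their theorem is the subject of this paper.

\begin{thm} \label{thm:linear} {\bf (Lenz-Mubayi~\cite{LM})}
  For every $k \geq 2$, every linear $k$-graph $F$, and all $p,\alpha \in (0,1)$, there are
  $\mu > 0$ and $n_0$ such that each $(n,p,\mu,\alpha)$ $k$-graph with $n \geq n_0$ and
  $v(F) \mid n$ has a perfect $F$-packing.
\end{thm}

The proof in~\cite{LM} follows the absorbing method of R\"odl-Ruci\'nski-Szemer\'edi~\cite{RRS}. It
first counts copies of a grid-like $k$-graph on $v(F)^2$ vertices with $v(F)$ prescribed roots. It
then samples these copies at random, applies the Chernoff and Markov inequalities, and deletes
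overlaps to obtain an absorbing set. Finally it packs almost all of the other vertices and absorbs
the rest. Later extensions also use absorption. H\`an-Han-Morris~\cite{HHM} treated sparse
pseudorandom hypergraphs, and Ding-Han-Sun-Wang-Zhou~\cite{DHSWZ} treated nonlinear $F$ by combining
lattice-based absorption with hypergraph regularity.

Our proof counts copies of $F$ only, with at most one root. The count shows that the $v(F)$-graph
formed by the copies of $F$ has large minimum degree and has an edge across any $v(F)$ large sets.
These two properties force a perfect matching (Proposition~\ref{prop:matching}). Apart from its
explicit constants, that implication is a theorem of Han-Im-Kim-Yang~\cite[Theorem 1.3]{HIKY}. They
obtained it in the course of embedding spanning hypertrees, a proof which relies on absorption and
Montgomery's templates. Our contribution is a direct proof of the implication, consisting of one
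averaging step and one exchange.

The ingredients have earlier sources. Letting an uncovered vertex replace a covered one is the idea
behind the reservoir sets of B\"ottcher-Montgomery-Parczyk-Person~\cite{BMPP}. The configuration in
our exchange is the ``simple absorber'' of Chang-Han-Kohayakawa-Morris-Mota~\cite{CHKMM}. Exponential
weights go back to Erd\H{o}s-Selfridge~\cite{ES} and underlie the multiplicative weights
method~\cite{AHK}. The counting argument is that of Kohayakawa-Nagle-R\"odl-Schacht~\cite{KNRS},
which was also used in~\cite{LM}. The saving comes from a weight that is carried only by uncovered
vertices and is unaffected by replacements. It lets one extremal choice do the work of both the
absorbing set and the almost perfect packing.

Since the constants are explicit, the argument also applies when the density tends to zero.

\begin{thm} \label{thm:sparse}
  For every $k \geq 3$ and $\alpha \in (0,1)$ there is an $n_0$ with the following property. Let $H$
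  be a $k$-graph on $n \geq n_0$ vertices, where $k \mid n$, and let $0 < p \leq 1$. Suppose that
  $\delta(H) \geq \alpha p \binom{n}{k-1}$ and that, for some
  $\lambda \leq (\frac{\alpha}{4k})^k p^{k+1} n^{k/2}$, all $X_1,\dots,X_k \subseteq V(H)$ satisfy
  \begin{equation} \label{eq:mixing}
    \big| e_H(X_1,\dots,X_k) - p|X_1|\cdots|X_k| \big| \leq \lambda\sqrt{|X_1|\cdots|X_k|}.
  \end{equation}
  Then $H$ has a perfect matching.
\end{thm}

The Hypergraph Expander Mixing Lemma~\cite[Theorem 4]{LMeig} states that \eqref{eq:mixing} holds with
$p = k!|H|/n^k$ and $\lambda$ the second eigenvalue $\lambda_2(H)$. Moreover, a $3$-graph in which
every pair lies in at least $\alpha pn$ edges has $\delta(H) \geq \alpha p\binom{n}{2}$. Thus
Theorem~\ref{thm:sparse} contains~\cite[Theorem 6]{LM}, with $p^4$ in place of $p^{16}$. The better
exponent $k/2+1$ is known~\cite{HHM}, so here too only the proof is new. We do not consider the
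results of~\cite{LM} on nonlinear $F$.

Section~\ref{sec:tools} proves the matching criterion and the counting inequality. We deduce
Theorem~\ref{thm:linear} in Section~\ref{sec:linear} and Theorem~\ref{thm:sparse} in
Section~\ref{sec:sparse}.

\section{Tools}
\label{sec:tools}

Both theorems rest on the following criterion, whose proof is completed in
Section~\ref{sub:matching}.

\begin{prop} \label{prop:matching}
  Let $r \geq 2$ and $0 < c \leq 1$, and let $G$ be an $n$-vertex $r$-graph with $r \mid n$. Put
  \[
    m = \frac{c^2 n}{8r^2} - \log_2 n.
  \]
  Then $G$ has a perfect matching provided that
  \begin{itemize}
    \item[\textup{(i)}] $\delta(G) \geq c\binom{n}{r-1}$, and
    \item[\textup{(ii)}] $e_G(X_1,\dots,X_r) > 0$ whenever $X_1,\dots,X_r \subseteq V(G)$ all have
      size at least $m$.
  \end{itemize}
\end{prop}

\subsection{Pointed Matchings}
\label{sub:pointed}

In this subsection and the next, $G$, $c$, and $m$ are as in Proposition~\ref{prop:matching}.

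\begin{definition}
  A \emph{pointed matching} $M$ is a matching of $G$ in which each edge is written as a pair
  $(S,x)$, consisting of a \emph{base} $S$ of $r-1$ vertices and a \emph{tip} $x$. Let $V(M)$ be the
  set of covered vertices. For $v \notin V(M)$, the set of tips that $v$ can replace is
  \[
    R_M(v) = \{x : (S,x) \in M \text{ and } S \cup \{v\} \in G\}.
  \]
  The \emph{weight} of $v$ and the \emph{total weight} of $M$ are
  \[
    w_M(v) = 2^{-|R_M(v)|} \qquad \text{and} \qquad \Phi(M) = \sum_{v \notin V(M)} w_M(v).
  \]
\end{definition}

Note that $|R_M(v)|$ is the number of bases that form an edge with $v$. Consequently, changing tips
does not change the weight of a vertex that stays uncovered, and adding a base cannot increase it.

\begin{lemma} \label{lem:light}
  Some pointed matching $M$ has $\Phi(M) \leq 2^{-m}$.
\end{lemma}

\begin{proof}
Consider a pointed matching $M$ with fewer than $\frac{cn}{2r^2}$ edges. The number of $(r-1)$-sets
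meeting $V(M)$ is at most
\[
  r|M|\binom{n-1}{r-2} = \frac{r(r-1)|M|}{n}\binom{n}{r-1} \leq \frac{c}{2}\binom{n}{r-1}.
\]
By (i), each uncovered vertex therefore forms an edge with at least $\frac{c}{2}\binom{n}{r-1}$ of
the $(r-1)$-sets disjoint from $V(M)$. Averaging over these sets, we find one, say $S$, for which
$U = \{v \notin V(M) : S \cup \{v\} \in G\}$ satisfies
\[
  \sum_{v \in U} w_M(v) \geq \frac{c}{2}\,\Phi(M) > 0.
\]
Pick any $x \in U$ and add $(S,x)$ to $M$. Now $x$ is covered, every other vertex of $U$ has its
weight halved, and no weight increases. So $\Phi$ is multiplied by at most
$1 - \frac{c}{4} \leq 2^{-c/4}$.

The empty matching has total weight $n$. Starting from it, we can take this step
$\lceil \frac{cn}{2r^2} \rceil$ times, and then $\Phi \leq n2^{-c^2n/(8r^2)} = 2^{-m}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:matching}}
\label{sub:matching}

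\begin{proof}[Proof of Proposition~\ref{prop:matching}]
Choose a pointed matching $M$ minimizing $\Phi(M)$, and suppose that it is not perfect. Since
$r \mid n$, there are distinct uncovered vertices $v_1,\dots,v_r$. Lemma~\ref{lem:light} gives
$w_M(v_i) \leq \Phi(M) \leq 2^{-m}$, that is, $|R_M(v_i)| \geq m$ for every $i$. By (ii), $G$ has an
edge $\{x_1,\dots,x_r\}$ with $x_i \in R_M(v_i)$. The $x_i$ are distinct, so they are the tips of
distinct members $(S_i,x_i)$ of $M$.

Replace each $(S_i,x_i)$ by $(S_i,v_i)$, and then add the edge $\{x_1,\dots,x_r\}$ with any of its
vertices as tip. The new pointed matching covers exactly $V(M) \cup \{v_1,\dots,v_r\}$ and retains
every base of $M$. Thus the positive terms $w_M(v_i)$ disappear from $\Phi$ and no other term
increases, contradicting the choice of $M$.
\end{proof}

\subsection{Counting Linear Hypergraphs}
\label{sub:counting}

The next lemma is the inductive step of the counting argument in~\cite{KNRS}; compare~\cite[Lemma
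11]{LM}. Let $F$ be a linear $k$-graph on $\{1,\dots,f\}$, let $H$ be a $(p,\mu)$-dense $k$-graph on
$n$ vertices, and fix $X_1,\dots,X_f \subseteq V(H)$. For a set of edges $J \subseteq F$, let $N(J)$
count the tuples $(x_1,\dots,x_f) \in X_1 \times \dots \times X_f$ such that
$\{x_i : i \in E\} \in H$ for all $E \in J$. These tuples may have repeated entries.

\begin{lemma} \label{lem:count}
  If $J \subseteq F$ and $E \in F \setminus J$, then
  \[
    N(J \cup \{E\}) \geq pN(J) - \mu n^k \prod_{i \notin E} |X_i|.
  \]
\end{lemma}

\begin{proof}
Fix $x_i \in X_i$ for all $i \notin E$. As $F$ is linear, the condition imposed by an edge of $J$
involves at most one of the $k$ remaining coordinates. Hence the choices of $(x_i)_{i \in E}$ that
meet all these conditions form a product $Y_1 \times \dots \times Y_k$, possibly empty. They
contribute $|Y_1|\cdots|Y_k|$ to $N(J)$ and
$e_H(Y_1,\dots,Y_k) \geq p|Y_1|\cdots|Y_k| - \mu n^k$ to $N(J \cup \{E\})$. Now sum over the fixed
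coordinates.
\end{proof}

\section{Packing Linear Hypergraphs}
\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $V(F) = \{1,\dots,f\}$ and $q = |F|$. The case $q = 0$ is trivial, so assume $q \geq 1$. Set
\[
  c = \frac{1}{2}\left(\frac{\alpha p}{2}\right)^q, \qquad
  \epsilon = \frac{c^2}{9f^2}, \qquad
  \mu = \frac{p^q\epsilon^f}{2q},
\]
and let $H$ be an $(n,p,\mu,\alpha)$ $k$-graph with $n$ large and $f \mid n$. Let $G$ be the
$f$-graph on $V(H)$ whose edges are the vertex sets of copies of $F$. A perfect matching of $G$ gives
a perfect $F$-packing of $H$, so it suffices to check the conditions of
Proposition~\ref{prop:matching} with $r = f$. Observe that a tuple counted by $N(F)$ is an ordering
of an edge of $G$ if its entries are distinct.

For (i), fix a vertex $v$ and take $X_1 = \{v\}$ and $X_2 = \dots = X_f = V(H)$. Let $J$ consist of
the edges of $F$ containing $1$, and put $d = |J|$. These edges are disjoint outside $1$, and
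$(k-1)!\,d_H(v) \geq \frac{\alpha}{2}n^{k-1}$ for large $n$. Hence
\[
  N(J) = \big((k-1)!\,d_H(v)\big)^d\, n^{f-1-d(k-1)} \geq (\alpha/2)^d n^{f-1}.
\]
Add the other edges one at a time using Lemma~\ref{lem:count}. None of them contains $1$, so each
error term is $\mu n^{f-1}$. Since $q\mu \leq c/2$,
\[
  N(F) \geq \big(p^{q-d}(\alpha/2)^d - q\mu\big)n^{f-1} \geq \tfrac{3}{2}cn^{f-1}.
\]
At most $f^2n^{f-2}$ of these tuples have a repeated entry, and each edge of $G$ accounts for at most
$(f-1)!$ of the others. For large $n$ this gives $d_G(v) \geq cn^{f-1}/(f-1)! \geq c\binom{n}{f-1}$.

For (ii), let $X_1,\dots,X_f$ have size at least $m$, and note that $m \geq \epsilon n$ for large
$n$. Starting from $N(\emptyset) \geq \epsilon^f n^f$, add all $q$ edges using
Lemma~\ref{lem:count}. This gives
\[
  N(F) \geq (p^q\epsilon^f - q\mu)n^f = \tfrac{1}{2}p^q\epsilon^f n^f.
\]
At most $f^2n^{f-1}$ tuples have a repeated entry, so $e_G(X_1,\dots,X_f) > 0$ for large $n$.
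\end{proof}

\section{Perfect Matchings in Sparse Hypergraphs}
\label{sec:sparse}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We apply Proposition~\ref{prop:matching} to $H$ itself, with $r = k$ and $c = \alpha p$. Condition
(i) holds by assumption.

To bound $p$ from below, take $X_1 = X_2 = \{v\}$ and $X_3 = \dots = X_k = V(H)$ in
\eqref{eq:mixing}. Here $e_H(X_1,\dots,X_k) = 0$, so
$pn^{k/2-1} \leq \lambda \leq p^{k+1}n^{k/2}$. Hence $p \geq n^{-1/k}$ and $p^2n \geq n^{1/3}$. For
$n$ large in terms of $k$ and $\alpha$, it follows that
\[
  m = \frac{\alpha^2p^2n}{8k^2} - \log_2 n > \left(\frac{\alpha p}{4k}\right)^2 n.
\]
If $X_1,\dots,X_k$ have size at least $m$, then
\[
  p\sqrt{|X_1|\cdots|X_k|} > \left(\frac{\alpha}{4k}\right)^k p^{k+1}n^{k/2} \geq \lambda,
\]
and \eqref{eq:mixing} gives $e_H(X_1,\dots,X_k) > 0$. This is condition (ii).
\end{proof}

\begin{thebibliography}{99}

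\bibitem{AHK}
S.~Arora, E.~Hazan, and S.~Kale.
The multiplicative weights update method: a meta-algorithm and applications.
\emph{Theory Comput.}, 8:121--164, 2012.

\bibitem{BMPP}
J.~B\"ottcher, R.~Montgomery, O.~Parczyk, and Y.~Person.
Embedding spanning bounded degree graphs in randomly perturbed graphs.
arXiv:1802.04603.

\bibitem{CHKMM}
Y.~Chang, J.~Han, Y.~Kohayakawa, P.~Morris, and G.~O. Mota.
Factors in randomly perturbed hypergraphs.
arXiv:2008.01031.

\bibitem{DHSWZ}
L.~Ding, J.~Han, S.~Sun, G.~Wang, and W.~Zhou.
$F$-factors in quasi-random hypergraphs.
arXiv:2108.10731.

\bibitem{ES}
P.~Erd\H{o}s and J.~L. Selfridge.
On a combinatorial game.
\emph{J. Combin. Theory Ser. A}, 14:298--301, 1973.

\bibitem{HHM}
H.~H\`an, J.~Han, and P.~Morris.
Factors and loose Hamilton cycles in sparse pseudo-random hypergraphs.
arXiv:2001.07254.

\bibitem{HIKY}
J.~Han, S.~Im, J.~Kim, and D.~Yang.
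Ramsey--Dirac theory for bounded degree hypertrees.
arXiv:2411.17996.

\bibitem{KNRS}
Y.~Kohayakawa, B.~Nagle, V.~R\"odl, and M.~Schacht.
Weak hypergraph regularity and linear hypergraphs.
\emph{J. Combin. Theory Ser. B}, 100:151--160, 2010.

\bibitem{KSS}
J.~Koml\'os, G.~N. S\'ark\"ozy, and E.~Szemer\'edi.
Blow-up lemma.
\emph{Combinatorica}, 17:109--123, 1997.

\bibitem{LMeig}
J.~Lenz and D.~Mubayi.
Eigenvalues and linear quasirandom hypergraphs.
\emph{Forum Math. Sigma}, 3:e2, 2015.

\bibitem{LM}
J.~Lenz and D.~Mubayi.
Perfect packings in quasirandom hypergraphs I.
\emph{J. Combin. Theory Ser. B}, 119:155--177, 2016.
Numbering follows arXiv:1402.0884.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi.
Perfect matchings in large uniform hypergraphs with large minimum collective degree.
\emph{J. Combin. Theory Ser. A}, 116:613--636, 2009.

\end{thebibliography}

\end{document}
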